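\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{On intermediate subfactor lattices of height two with an odd number of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the lattice of height two with $n$ atoms. F. Xu realized
$M_n$, for every even $n$, as the intermediate subfactor lattice of an
irreducible subfactor of finite depth. We add infinitely many new odd
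values: $M_{2q+3}$ is realized when $q$ is a power of $2$, and when $q$
and $(q+1)/2$ are both odd primes. The first new cases are
$n=35,67,77,125,131,149$. Our subfactors come from finite groups, so the
list of values of $n$ known for subgroup intervals since Lucchini's work
is incomplete. The problem for general odd $n$ remains open.
\end{abstract}

\section{Introduction}

Let $N\subset M$ be an irreducible inclusion of factors with finite
index. The von Neumann algebras between $N$ and $M$ are all factors, and
they form a finite lattice. Y. Watatani asked which finite lattices arise
in this way (cf. \cite{Wat}). For finite groups $F\le G$, write $[F,G]$
for the lattice of subgroups of $G$ containing $F$. Every such interval
arises from a pair of crossed products.

The standard test case is the lattice $M_n$, which has $n$ pairwise
incomparable elements between its bottom and its top. By the work of
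W. Feit \cite{Feit} and A. Lucchini \cite{Luc}, together with the
classical solvable examples, $M_n$ is a subgroup interval for
\begin{equation}\label{list}
n=1,\quad 2,\quad u+1,\quad u+2,\quad \frac{u^t+1}{u+1}+1,
\end{equation}
where $u$ is a prime power and $t$ is an odd prime. R. Baddeley and
A. Lucchini \cite{BL} reduced the search for other values to questions
about finite simple groups. We know of no value outside (\ref{list}) in
the literature on groups. A recent preprint \cite{OAI} produces a finite
lattice which is not a subgroup interval, but that lattice has large
height.

For subfactors, F. Xu \cite{Xu} went well beyond (\ref{list}). Using
orbifolds of $SU(n)$ at level $k$, he realized every $M_{2n}$ by an
irreducible hyperfinite subfactor of finite depth. The values left open
are therefore odd, and they begin with $23,35,37,41,47$.

Our main result, Theorem \ref{main}, is the following. {\it If $q\ge2$ is
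a power of $2$, or if $q$ and $(q+1)/2$ are both odd primes, then
$M_{2q+3}$ is a subgroup interval of a finite group, and hence the
intermediate subfactor lattice of an irreducible hyperfinite subfactor of
finite index and finite depth.} Infinitely many of these values are
covered neither by Xu's theorem nor by (\ref{list}) (cf.
Prop.~\ref{new}). In particular (\ref{list}) is not the complete answer
for groups, a possibility which is discussed in the introduction of
\cite{Xu}. We do not obtain all odd $n$, and $M_{23}$ remains open.

Let us describe the idea of the proof. Start with a simple group $T$, a
group $F$, and a subgroup $S$ of both. These define a twisted wreath
product $G=K\rtimes F$, where $K$ is a direct power of $T$. The interval
$[F,G]$ is governed by the extensions of the conjugation action of $S$ to
larger subgroups of $F$. This mechanism is not ours. It is developed in
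\cite{Bad}, \cite{BL} and \cite{Pal}, and by M. Aschbacher \cite{Asch} in
terms of signalizers. It allows $S$ to have many overgroups in $F$,
provided that $S$ normalizes very few subgroups which it meets trivially.

What is new here is two families of triples $(S,T,F)$. In both, $F$ is a
classical group whose natural module, restricted to $S$, is the sum of an
irreducible module and a trivial module of dimension one or two. A cyclic
group of order $q+1$ acts on the trivial summand and commutes with $S$.
It permutes the objects to be counted in two regular orbits, and one
further atom brings the total to $2q+3$.

The difficulty is that subgroups of this cyclic group create unwanted
elements of the lattice if they lie in $F$. For $q$ even we choose the
dimension so that the cyclic group acts on $F$ entirely by outer diagonal
automorphisms. As we understand it, the same feature of unitary groups
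lies behind Lucchini's values $u+2$. For $q$ odd we use the spinor norm
to keep only a subgroup of prime order inside $F$.

Section \ref{prelim} collects the results we quote, defines the two
families and states the theorem. Section \ref{inv} proves the two
criteria for twisted wreath products that we need, and Section
\ref{proof} verifies them. Section \ref{related} determines which values
are new. The classification of finite simple groups enters through the
quoted results.

\section{Preliminaries}\label{prelim}

All abstract groups below are finite. We write $\Ad(t)$ for conjugation
by $t$. If $V$ is a vector space over a field $k$, then $\bar V$ is its
extension to the algebraic closure $\bar k$. Our general reference for
classical groups is \cite{KL}.

\subsection{Subfactors from finite groups}

The following is standard. See \cite{ILP} and \cite{Wat} for the Galois
correspondence, and \cite{KY} for the principal graphs.

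\begin{proposition}\label{galois}
Let $R$ be the hyperfinite factor of type $II_1$ or of type $III_1$, and
let $F\le G$ be finite groups. Then $G$ has an outer action on $R$. The
inclusion $R\rtimes F\subset R\rtimes G$ is irreducible, has index
$|G:F|$ and has finite depth. The map $H\mapsto R\rtimes H$ is an
isomorphism from $[F,G]$ onto its lattice of intermediate subfactors.
\end{proposition}

\subsection{Signalizers}

The following term is adapted from \cite{Asch}.

\begin{definition}
Let $S\le F$. A signalizer of $S$ in $F$ is a subgroup $X\le F$ which is
normalized by $S$ and satisfies $X\cap S=1$. It is called minimal if it
is minimal among the nontrivial signalizers.
\end{definition}

A minimal signalizer is characteristically simple. So it is elementary
abelian or a direct power of a nonabelian simple group.

We use Schreier's theorem that $\Out(Y)$ is solvable for every finite
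simple group $Y$. We also use two elementary facts about $PGL(V)$, for
$V$ over a finite field $k$. First, a homomorphism to $PGL(V)$ from a
perfect group with trivial Schur multiplier has a unique lift to $GL(V)$.
Second, a nonabelian simple subgroup $S\le GL(V)$ can be identified with
its image in $PGL(V)$, and its normalizer and centralizer there can be
computed in $GL(V)$. Indeed, an element normalizing $S\times k^\times$
normalizes the derived subgroup $S$.

\begin{lemma}\label{nonab}
Let $S\le GL(V)$ be nonabelian simple with trivial Schur multiplier.
Assume that $\bar V$ has exactly one nontrivial composition factor, and
that every nontrivial irreducible $\bar kS$-module has dimension greater
than $\sqrt{\dim V}$. Then every nonabelian simple signalizer $Y$ of $S$
in $PGL(V)$ centralizes $S$.
\end{lemma}

\begin{proof}
By Schreier's theorem $S$ induces inner automorphisms of $Y$. Hence
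$YS=Y\times S_2$, where $S_2=C_{YS}(Y)\cong S$. Suppose that $S$ does not
centralize $Y$. Then its projection $S_1$ to $Y$ is isomorphic to $S$,
and $S$ is a diagonal subgroup of $S_1\times S_2$. Lift $S_1\times S_2$
to $GL(V)$. By uniqueness, the lift is the given representation on $S$.

The composition factors of $\bar V$ for $S_1\times S_2$ have the form
$U_1\otimes U_2$ with $U_i$ irreducible. By the assumption on dimensions,
$U_1$ and $U_2$ cannot both be nontrivial. Since $S_i$ is not unipotent,
it acts nontrivially on some factor. So there are nontrivial factors
$U_1\otimes 1$ and $1\otimes U_2$. They give two nontrivial composition
factors for $S$, a contradiction.
\end{proof}

\subsection{Triples from exterior squares}\label{even}

Let $q=2^a$ with $a\ge1$, and let $k=\F_{q^2}$. Since $q+1$ is odd, we
can choose $m$ with
\[
m\ge18,\qquad m\equiv 2\pmod 4,\qquad m\equiv1\pmod{q+1}.
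\]
Put $d=m(m-1)/2$. Then $q+1$ divides $d$.

Let $J$ be the standard symplectic $m\times m$ matrix. In characteristic
$2$ it is also the matrix of a hermitian form on $W=k^m$. Let $T=SU_m(q)$
be the special unitary group of this form. The matrices in $T$ with
entries in $\F_q$ form the subgroup $S=Sp_m(q)$. Let $\varphi$ be the
automorphism of $T$ which squares all matrix entries. It preserves $S$,
and $\varphi^a$ is the identity on $S$.

Let $V=\Lambda^2W$, of dimension $d$, with the induced nondegenerate
hermitian form. For a module $U$, write $U^{(j)}$ for its twist by
$\varphi^j$. We quote the following facts. They use that $m$ is coprime
to $q+1$ and that $m/2$ is odd.

\begin{proposition}\label{factseven}
(1) $S$ and $T$ are simple with trivial Schur multipliers. The groups
$\Out(S)$ and $\Out(T)$ are generated by $\varphi$ and have orders $a$
and $2a$ (cf. \cite[\S5.1]{KL}).\par
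(2) $S$ is a maximal subgroup of $T$ (cf. \cite[Main Theorem, Table
3.5.B and Prop.~4.5.6]{KL}).\par
(3) Every proper subgroup of $S$ has index at least $2^{m-2}$ (cf.
\cite[Th.~5.2.2]{KL}).\par
(4) Nontrivial irreducible $\bar kS$-modules have dimension at least $m$.
As an $S$-module $V=V_0\oplus V_1$, where $V_0$ is trivial of dimension
one and $V_1$ is absolutely irreducible (cf. \cite[\S5.4]{KL}).\par
(5) A nontrivial irreducible $\bar kT$-module of dimension at most $d$ is
isomorphic to some $\bar W^{(j)}$ or $\bar V^{(j)}$ (cf. \cite{Lie} and
\cite[Prop.~5.4.11]{KL}).\par
(6) $V^{(j)}\cong V$ as $T$-modules iff $2a\mid j$, and
$V_1^{(j)}\cong V_1$ as $S$-modules iff $a\mid j$. This follows from
Steinberg's classification by $q$-restricted highest weights (cf.
\cite[\S5.4]{KL}).
\end{proposition}

The only nonzero proper $S$-submodules of $V$ are $V_0$ and $V_1$. Hence
$V_1=V_0^\perp$, and both are nondegenerate. We regard $S$ and $T$ as
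subgroups of $SU(V)$ and put
\[
F=PSU(V).
\]
This defines the triple $(S,T,F)$ for even $q$.

\subsection{Triples from projective planes}\label{odd}

Now let $q$ and $\ell=(q+1)/2$ be odd primes, and let $k=\F_q$. Then
$q\equiv1\pmod4$, so $-1$ is a square in $k$.

\begin{lemma}\label{chooser}
There is a prime $r\ge5$ with $r\equiv2\pmod3$ such that $r$ and
$r^2+r+1$ are both nonsquares modulo $q$.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $k$. As $q\ne3$, we have
$\sum_x\chi(x^2+x+1)=-1$. Hence
\[
\sum_{x\in k}(1-\chi(x))(1-\chi(x^2+x+1))
=q+1+\sum_{x\in k}\chi(x^3+x^2+x)>0.
\]
The term with $x=0$ on the left vanishes. So does a term with
$x^2+x+1=0$, since then $x=x^4$ is a nonzero square. Therefore
$\chi(x)=\chi(x^2+x+1)=-1$ for some $x$. Now apply Dirichlet's theorem.
\end{proof}

Fix such a prime $r$, and put $d=r^2+r+1$ and $S=T=SL_3(r)$. Note that
$d$ is odd. The group $T$ is $2$-transitive on the $d$ points, and on the
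$d$ lines, of the projective plane over $\F_r$. Let $P_1$ be the
stabilizer of a point and $P_2$ the stabilizer of a line. We quote the
following.

\begin{proposition}\label{factsodd}
(1) $T$ is simple with trivial Schur multiplier. The subgroups $P_1,P_2$
are self-normalizing and not conjugate. The group $\Out(T)$ has order
$2$, and non-inner automorphisms interchange the classes of $P_1$ and
$P_2$ (cf. \cite[\S\S4.1, 5.1]{KL}).\par
(2) Every proper subgroup of $T$ has index at least $d$ (cf.
\cite[Th.~5.2.2]{KL}). A subgroup of index $d$ contains a Sylow
$r$-subgroup, so by Tits' lemma it is conjugate to $P_1$ or $P_2$.\par
(3) In characteristic different from $r$, nontrivial irreducible
$T$-modules have dimension at least $r^2-1$ (cf. \cite{LS}).
\end{proposition}

\begin{lemma}\label{irred}
Over any field of characteristic $2$ or $q$, the functions with sum zero
on the points form an irreducible $T$-module. The same holds for the
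lines.
\end{lemma}

\begin{proof}
The characteristic does not divide $d$, so this module has no trivial
submodule and no trivial quotient. Its dimension $r^2+r$ is less than
$2(r^2-1)$, so it has only one nontrivial composition factor. Hence it is
irreducible.
\end{proof}

Let $V_1$ be the space of $k$-valued functions with sum zero on the
points, with the form $(f,g)=\sum_xf(x)g(x)$. It is absolutely
irreducible by Lemma \ref{irred}. Let $V_0$ be an anisotropic quadratic
plane over $k$ on which $T$ acts trivially, and put
\[
V=V_0\perp V_1,\qquad \dim V=d+1.
\]
By the discriminant of a space we mean its Gram determinant modulo
squares. The discriminant of $V_1$ is $d$, a nonsquare. That of $V_0$ is
also a nonsquare, because $-1$ is a square. So $V$ has even dimension and
square discriminant. Hence $-1$ belongs to $\Omega(V)$, the kernel of the
spinor norm on $SO(V)$. Since $T$ is perfect, $T\le\Omega(V)$. We put
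\[
F=\Omega(V)/\{\pm1\}.
\]
This defines the triple $(S,T,F)$ for odd $q$.

\subsection{Twisted wreath products}\label{twr}

Let $T$ be a nonabelian simple group, and let $S$ be a subgroup of both
$T$ and a group $F$. Set
\[
K=\{f:F\to T\mid f(sx)=sf(x)s^{-1}\ \mbox{for all}\ s\in S,\ x\in F\}.
\]
This is a group under pointwise multiplication, and $F$ acts on it by
$(yf)(x)=f(xy)$. The twisted wreath product of the triple $(S,T,F)$ is
$G=K\rtimes F$. We can now state our result.

\begin{theorem}\label{main}
Suppose that $q\ge2$ is a power of $2$, or that $q$ and $(q+1)/2$ are
both odd primes. Let $G$ be the twisted wreath product of the triple in
section \ref{even} or section \ref{odd} respectively. Then
$[F,G]\cong M_{2q+3}$.

Consequently, for an outer action of $G$ on the hyperfinite factor $R$ of
type $II_1$ or $III_1$, the irreducible subfactor
$R\rtimes F\subset R\rtimes G$ has finite index and finite depth, and its
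lattice of intermediate subfactors is $M_{2q+3}$.
\end{theorem}

We prove this in section \ref{proof}.

\section{Invariant subgroups and two criteria}\label{inv}

Throughout this section $(S,T,F)$ is any triple as in section \ref{twr}.
The results here are versions of those in \cite{Bad}, \cite{BL},
\cite{Asch} and \cite{Pal}, and we include their short proofs.

The map $L\mapsto LF$ is an isomorphism from the lattice of $F$-invariant
subgroups of $K$ onto $[F,G]$. For such a subgroup $L$ and $x\in F$, let
$\pi_x:L\to T$ be evaluation at $x$. Since $\pi_x(f)=\pi_1(xf)$, all the
$\pi_x$ have the same image $E(L)$. This image is normalized by $S$, and
it is trivial only for $L=1$.

\begin{definition}
Let $E$ be a nonabelian simple group with $S\le E\le T$. An $E$-extension
is a pair $(B,\beta)$, where $S\le B\le F$ and $\beta:B\to\Aut(E)$ is a
homomorphism with $\beta(s)=\Ad(s)$ for $s\in S$. We set
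\[
K(E,B,\beta)=\{f:F\to E\mid f(bx)=\beta(b)(f(x))\ \mbox{for all}\
b\in B,\ x\in F\}.
\]
\end{definition}

Since $E$ has trivial center, $\ker\beta$ is a signalizer of $S$ in $F$.

\begin{lemma}\label{ext}
(1) The map $(B,\beta)\mapsto K(E,B,\beta)$ is a bijection from the
$E$-extensions onto the $F$-invariant subgroups $L\le K$ with
$E(L)=E$.\par
(2) $K(E,B,\beta)\le K(E,B',\beta')$ iff $B'\le B$ and $\beta'$ is the
restriction of $\beta$.
\end{lemma}

\begin{proof}
Ad (1): Suppose $E(L)=E$. Let $B$ be the set of $b\in F$ such that
$\pi_b=\beta(b)\circ\pi_1$ for some, necessarily unique,
$\beta(b)\in\Aut(E)$. Applying this identity to $xf$ gives
$f(bx)=\beta(b)(f(x))$ for all $f\in L$ and $x\in F$. It follows that
$(B,\beta)$ is an $E$-extension and that $L\le K(E,B,\beta)$.

By $F$-invariance, $\ker\pi_x=\ker\pi_y$ iff $xy^{-1}\in B$. Thus $L$ has
$|F:B|$ distinct normal subgroups with quotient $E$. Given distinct
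normal subgroups with nonabelian simple quotients, a group maps onto the
direct product of these quotients. Hence
$|L|\ge|E|^{|F:B|}=|K(E,B,\beta)|$, and $L=K(E,B,\beta)$.

Conversely, start with an $E$-extension $(B,\beta)$. The group
$K(E,B,\beta)$ is $F$-invariant, and its elements can be prescribed
freely on representatives of the cosets $Bx$. So the construction above
returns $(B,\beta)$.

Ad (2): Suppose the inclusion holds and $b\in B'$. Then
$\pi_b=\beta'(b)\circ\pi_1$ on $K(E,B,\beta)$, so $b\in B$ and
$\beta(b)=\beta'(b)$. The converse is clear.
\end{proof}

\begin{corollary}\label{critA}
Let $S$ be a nonabelian simple maximal subgroup of $T$. Assume that:\par
(a) $N_F(S)=S$;\par
(b) $S$ has no nontrivial signalizer in $F$;\par
(c) exactly $n$ homomorphisms $\iota:T\to F$ are the identity on $S$, and
each of them satisfies $N_F(\iota(T))=\iota(T)$.\par\noindent
Then $[F,G]\cong M_{n+1}$.
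\end{corollary}

\begin{proof}
Let $E\le T$ be normalized by $S$. Then $ES$ is $S$ or $T$, and $E$ is
normal in $ES$. So $E$ is $1$, $S$ or $T$, and Lemma \ref{ext} describes
all nontrivial $F$-invariant subgroups of $K$. By (b), the map $\beta$ is
injective in every extension.

In an $S$-extension, $S=\beta^{-1}(\Inn(S))$ is normal in $B$, so $B=S$
by (a). This gives one subgroup $K_S$, which consists of all $S$-valued
functions in $K$.

In a $T$-extension, $\beta(B)\cap\Inn(T)$ is $\Ad(S)$ or $\Inn(T)$. In
the first case $S$ is normal in $B$, so $B=S$ and we obtain $K$ itself.
In the second case $\iota=\beta^{-1}\circ\Ad$ is one of the maps in (c),
and $\iota(T)$ is normal in $B$. Hence
$(B,\beta)=(\iota(T),\Ad\circ\iota^{-1})$. Each map in (c) gives such an
extension, so we obtain $n$ proper subgroups $K_\iota$. They are pairwise
incomparable by Lemma \ref{ext}.

Clearly $K_\iota\not\le K_S$. Also $K_S$ contains a function whose
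support is the single coset $S$, while the support of a function in
$K_\iota$ is a union of cosets of $\iota(T)$. So $K_S\not\le K_\iota$.
\end{proof}

\begin{corollary}\label{critB}
Let $S=T$. Assume that:\par
(a) $T$ has exactly $n\ge1$ nontrivial signalizers in $F$, all of them
minimal;\par
(b) every $T$-extension $(B,\beta)$ has $\beta(B)=\Inn(T)$.\par\noindent
Then $[F,G]\cong M_n$.
\end{corollary}

\begin{proof}
Here $E(L)=T$ whenever $L\ne1$. By (b), a $T$-extension with kernel $X$
has $B=XT$ and $\beta(xt)=\Ad(t)$. Conversely these formulas define a
$T$-extension for each signalizer $X$. By Lemma \ref{ext}, the nontrivial
$F$-invariant subgroups of $K$ correspond to the signalizers, with
inclusion reversed. The trivial signalizer corresponds to $K$.
\end{proof}

\section{Proof of Th. \ref{main}}\label{proof}

\subsection{Verifying the assumptions of Cor. \ref{critA} for even $q$}

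In this subsection the notation is that of section \ref{even}. For
$\lambda\in k^\times$, let $z_\lambda\in GL(V)$ act as $\lambda$ on $V_0$
and as $1$ on $V_1$. By Schur's lemma, the centralizer of $S$ in $GL(V)$
consists of the elements $\mu z_\lambda$ with $\lambda,\mu\in k^\times$.
Such an element is unitary iff $\lambda^{q+1}=\mu^{q+1}=1$.

\begin{lemma}\label{norm}
$C_F(S)=1$, $N_F(S)=S$ and $N_F(T)=T$.
\end{lemma}

\begin{proof}
Since $q+1$ divides $d$, a unitary element $\mu z_\lambda$ has
determinant $\mu^d\lambda=\lambda$. So it lies in $SU(V)$ only if it is a
scalar. This proves $C_F(S)=1$, and hence also $C_F(T)=1$.

An automorphism of $S$ induced by an element of $F$ preserves the
isomorphism class of $V_1$. By (1) and (6) of Prop. \ref{factseven} it is
inner. Thus $N_F(S)=SC_F(S)=S$. The same argument applies to $T$ and the
module $V$.
\end{proof}

\begin{lemma}\label{nosig}
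$S$ has no nontrivial signalizer in $F$.
\end{lemma}

\begin{proof}
Since $m\ge18$, we have $2^{m-2}>m^4/4>d^2$. By (3) of Prop.
\ref{factseven}, every action of $S$ on at most $d^2$ points is trivial.
Moreover, an abelian subgroup $A\le F$ of odd order acts faithfully and
diagonalizably on $\End(\bar V)$ by conjugation. At most $d^2$ characters
of $A$ occur there, and they generate the character group of $A$.

Suppose that $X$ is a minimal signalizer. There are three cases.

Suppose $X$ is abelian of odd order. Then $S$ permutes the characters of
$X$ occurring in $\End(\bar V)$, so it fixes all of them. Hence $S$
centralizes $X$, contrary to Lemma \ref{norm}.

Suppose $X=Y^j$ with $Y$ nonabelian simple. Then $X$ contains an
elementary abelian group of odd order and rank $j$, so $j\le d^2$. Hence
$S$ normalizes each simple factor. Lemma \ref{nonab} applies, by Prop.
\ref{factseven} and the inequality $m^2>d$. So $S$ centralizes $X$, again
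a contradiction.

Suppose $X$ is a $2$-group. The center of $SU(V)$ has odd order, so $X$
lifts to a unique $2$-subgroup $X'\le SU(V)$, which is normalized by $S$.
Every $S$-submodule of $V$ is nondegenerate, so $V$ is completely
reducible for $X'S$. In characteristic $2$, a normal $2$-subgroup acts
trivially on a completely reducible module. Thus $X'=1$, a contradiction.
\end{proof}

\begin{proposition}\label{count}
Exactly $2(q+1)$ homomorphisms $T\to F$ are the identity on $S$. They are
induced by the maps
\[
t\mapsto z_\lambda\varphi^j(t)z_\lambda^{-1},
\qquad j\in\{0,a\},\quad \lambda^{q+1}=1.
\]
Their images are self-normalizing in $F$.
\end{proposition}

\begin{proof}
Such a homomorphism has a unique lift $\iota:T\to SU(V)$. By uniqueness
of lifts for $S$, the map $\iota$ is the identity on $S$. Let $U$ be the
$T$-module defined by $\iota$. Its restriction to $S$ is $V_0\oplus V_1$.
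So $\bar U$ is irreducible or has a composition factor of dimension
$d-1$. By (5) of Prop. \ref{factseven} the latter is impossible, and
$\bar U\cong\bar V^{(j)}$ for some $0\le j<2a$. By the Noether--Deuring
theorem $U\cong V^{(j)}$. Restriction to $S$ gives $V_1^{(j)}\cong V_1$,
so $j\in\{0,a\}$.

Thus $\iota(t)=g\varphi^j(t)g^{-1}$ for some $g\in GL(V)$. Since
$\varphi^j$ is the identity on $S$, the element $g$ centralizes $S$.
After rescaling, $g=z_\lambda$. The hermitian form $(gx,gy)$ is
$T$-invariant, so it is a multiple of $(x,y)$. The two forms agree on
$V_1$. Hence $g$ is unitary and $\lambda^{q+1}=1$.

Conversely, each of the listed maps takes values in $SU(V)$ and is the
identity on $S$. The induced map to $F$ determines its lift. The lift
determines $j$ by (6) of Prop. \ref{factseven}, and then $\lambda$ by
Schur's lemma. Finally, conjugation by a unitary $z_\lambda$ is an
automorphism of $F$, so the images are self-normalizing by Lemma
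\ref{norm}.
\end{proof}

\subsection{Verifying the assumptions of Cor. \ref{critB} for odd $q$}

In this subsection the notation is that of section \ref{odd}. For
$X\le F$ we write $\tilde X$ for its preimage in $\Omega(V)$. All
signalizers are signalizers of $T$ in $F$.

The centralizer of $T$ in $O(V)$ is $O(V_0)\times\{\pm1_V\}$, and
$-1_V\in\Omega(V)$. Therefore
\[
Z:=C_F(T)\cong\Omega(V_0).
\]
This group is cyclic of prime order $\ell$, so it is a minimal
signalizer. We now construct the others.

\begin{definition}
A frame is a $T$-orbit consisting of $d$ mutually orthogonal
nondegenerate one-dimensional subspaces of $V$.
\end{definition}

The group $P_i$ has two orbits on the points, so its fixed space in $V_1$
is spanned by one vector $v_i$. Let $x$ be the point fixed by $P_1$ and
$\Lambda$ the line fixed by $P_2$. In terms of indicator functions we
take
\[
v_1=1_{\{x\}}-\frac1d,\qquad v_2=1_\Lambda-\frac{r+1}d.
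\]
Put $c_1=1/d$ and $c_2=r/d$. A direct calculation gives
\begin{equation}\label{gram}
(v_i,v_i)=(d-1)c_i,\qquad
(v_i,tv_i)=-c_i\quad\mbox{for } t\in T\setminus P_i.
\end{equation}

\begin{lemma}\label{frames}
There are exactly $2(q+1)$ frames. They are the orbits of the subspaces
$k(v_i+w)$, where $i\in\{1,2\}$, $w\in V_0$ and $(w,w)=c_i$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a frame. By Prop. \ref{factsodd} there is a unique pair
$(i,U)$ with $U\in\Phi$ such that $U$ has stabilizer $P_i$. The sum of
the members of $\Phi$ is a hyperplane of $V$, so it contains a nonzero
vector of $V_0$. This vector is fixed by $T$. Its component in $U$ is
therefore nonzero and fixed by $P_i$. Thus $U\subset kv_i+V_0$. Since
$U\not\subset V_0$, we have $U=k(v_i+w)$ for a unique $w\in V_0$.

By (\ref{gram}), the $d$ translates of $v_i+w$ are mutually orthogonal
iff $(w,w)=c_i$. In that case each has inner product $dc_i\ne0$ with
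itself, so they give a frame. An anisotropic plane over $\F_q$ represents
each nonzero value exactly $q+1$ times.
\end{proof}

Given a frame $\Phi$, let $\Phi^+$ consist of its members and the
orthogonal complement of their sum. The additional member is
$T$-invariant and one-dimensional, so it lies in $V_0$. Hence no member
of $\Phi^+$ lies in $V_1$.

Let $D_\Phi$ be the subgroup of $\Omega(V)$ which preserves each member
of $\Phi^+$. Since $d$ is odd and $V$ has square discriminant, all $d+1$
members have the same discriminant. So $D_\Phi$ consists of the maps
which act by $-1$ on an even number of members and by $1$ on the others.
Put
\[
X_\Phi=D_\Phi/\{\pm1\}\le F.
\]
As a $T$-module, $X_\Phi$ is the space of $\F_2$-valued functions on
$\Phi$ with sum zero. By Lemma \ref{irred} it is a minimal signalizer.
The members of $\Phi^+$ are exactly the weight spaces of $D_\Phi$, so
different frames give different signalizers.

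\begin{lemma}\label{minimal}
(1) No nontrivial signalizer is a direct power of a nonabelian simple
group.\par
(2) The minimal signalizers are $Z$ and the $2(q+1)$ groups $X_\Phi$.
\end{lemma}

\begin{proof}
Ad (1): Suppose that $Y^j$ is such a signalizer. By Burnside's
$p^aq^b$ theorem, $|Y|$ has a prime divisor $s$ other than $2$ and $q$.
So $O(V)$ contains an elementary abelian $s$-group of rank $j$. Its
nontrivial weights on $\bar V$ come in inverse pairs and generate its
character group. Hence $j\le(d+1)/2<d$, and $T$ normalizes each simple
factor. Lemma \ref{nonab} applies, since $(r^2-1)^2>d+1$. It gives
$Y^j\le Z$, which is impossible.

Ad (2): Let $X\ne Z$ be a minimal signalizer. By (1), $X$ is a nontrivial
irreducible $\F_sT$-module for some prime $s$.

The $T$-submodules of $V$ have the form $U$ or $U\perp V_1$ with
$U\subset V_0$. All of them are nondegenerate, because $V_0$ is
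anisotropic. So $V$ is completely reducible for $\tilde XT$, and this
group has no nontrivial normal $q$-subgroup. For odd $s$ we have
$\tilde X=\{\pm1\}\times O_s(\tilde X)$. Hence $s\ne q$.

If $s=2$, commutators in $\tilde X$ define a $T$-invariant alternating
form on $X$, which is zero or nondegenerate. If it were nondegenerate,
the irreducible constituents of $\tilde X$ on $\bar V$ would have
dimension $|X|^{1/2}\ge2^{(r^2-1)/2}>d+1$. So it is zero. Squaring is
then a $T$-invariant homomorphism $X\to\{\pm1\}$, which must be trivial.
Thus $\tilde X$ is elementary abelian when $s=2$.

In all cases $\tilde X$ is abelian and diagonalizable on $\bar V$. The
group $T$ permutes its weight spaces, and does so nontrivially since it
does not centralize $X$. So there is an orbit of length at least $d$, and
its members are one-dimensional. The length is not $d+1$, for then the
fixed space of $T$ would have dimension at most one. Hence there is a
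unique nontrivial orbit of weights, and it has length $d$.

Suppose that $s$ is odd. Inversion of weights preserves this orbit. As
$d$ is odd, some weight in the orbit is its own inverse. That weight is
trivial on $O_s(\tilde X)$, so it is fixed by $T$, a contradiction.

Therefore $s=2$. The weight spaces are then defined over $k$ and are
mutually orthogonal, so they are nondegenerate. The orbit of length $d$
is thus a frame $\Phi$, and $\tilde X\le D_\Phi$. Hence $X=X_\Phi$.
\end{proof}

\begin{proposition}\label{allmin}
Every nontrivial signalizer is minimal.
\end{proposition}

\begin{proof}
We first show that if a signalizer $X$ has a minimal signalizer $Y$ as a
normal subgroup, then $X=Y$.

Suppose $Y=Z$. Then $\tilde X$ normalizes $\Omega(V_0)=O_\ell(\tilde Z)$,
whose fixed space is $V_1$. So $\tilde X$ preserves $V_1$ and $V_0$. Let
$X_1$ be the kernel of its action on $V_0$. This group is normalized by
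$T$ and maps isomorphically onto a signalizer. That signalizer does not
contain $Z$, since nontrivial elements of $\Omega(V_0)$ do not act as
$\pm1$ on $V_0$. It does not contain any $X_\Phi$ either. Indeed, the
invariant subspaces of $D_\Phi$ are sums of members of $\Phi^+$, and
$V_1$ is not such a sum. By Lemma \ref{minimal}, $X_1=1$. Since $T$ acts
trivially on $V_0$, all commutators of $\tilde X$ with $T$ lie in $X_1$.
Hence $X\le C_F(T)=Z$.

Suppose $Y=X_\Phi$. Then $\tilde XT$ permutes $\Phi^+$ with kernel
$D_\Phi\le\tilde X$. The induced permutation group is
$H=(X/Y)\rtimes T$. Since $T$ is $2$-transitive on $\Phi$, the group $H$
acts faithfully and $2$-transitively on either $\Phi$ or $\Phi^+$.

If $X\ne Y$, choose a minimal normal subgroup $A$ of $H$ inside $X/Y$. By
Burnside's theorem on $2$-transitive groups (cf. \cite[Th.~4.1B]{DM}),
either $A$ is regular, elementary abelian and self-centralizing, or $A$
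is nonabelian simple with $C_H(A)=1$. In the first case $A$ is a faithful
$T$-module of order at most $d+1$. But such a module has order at least
$r^3$ in characteristic $r$, and at least $2^{r^2-1}$ otherwise. Both
numbers exceed $d+1$. In the second case $T$ embeds in $\Out(A)$,
contrary to Schreier's theorem. So $X=Y$.

Now let $X$ be any nontrivial signalizer, and let $X_0\le X$ be a minimal
normal subgroup of $XT$. By (1) of Lemma \ref{minimal}, $X_0$ is abelian.
A minimal signalizer $Y\le X_0$ is therefore normal in $X_0$, and so
$X_0=Y$. Then $Y$ is normal in $X$, and so $X=Y$.
\end{proof}

\begin{lemma}\label{inner}
Every $T$-extension $(B,\beta)$ has $\beta(B)=\Inn(T)$.
\end{lemma}

\begin{proof}
Let $X=\ker\beta$. For $b\in B$ and $t\in T$, the elements $btb^{-1}$ and
$\beta(b)(t)$ have the same image under $\beta$. Hence
\begin{equation}\label{conj}
btb^{-1}\in\beta(b)(t)X.
\end{equation}
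Suppose that some $\beta(b)$ is not inner. After multiplying $b$ by an
element of $T$, we may assume that $\beta(b)(P_1)=P_2$. By Lemma
\ref{minimal} and Prop. \ref{allmin}, $X$ is $1$, $Z$ or some $X_\Phi$.

If $X$ is $1$ or $Z$, then $T$ is the derived subgroup of $XT$, which is
normal in $B$. So $b$ normalizes $T$, and by (\ref{conj}) it conjugates
$P_1$ to $P_2$. A lift of $b$ is then an isometry which preserves $V_1$
and maps $kv_1$ onto $kv_2$. We have $d-1\ne0$ in $k$, since $d$ is a
nonsquare. So (\ref{gram}) gives $(v_2,v_2)/(v_1,v_1)=r$. This is a
nonsquare, a contradiction.

If $X=X_\Phi$, then $b$ permutes $\Phi^+$, and $X$ acts trivially on this
set. By (\ref{conj}), $\beta(b)$ permutes the stabilizers in $T$ of the
members of $\Phi^+$. These are $T$ and the conjugates of just one of
$P_1,P_2$. This contradicts (1) of Prop. \ref{factsodd}.
\end{proof}

\subsection{The proof of Th. \ref{main}}

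Let $q$ be even. By Prop. \ref{factseven}, $S$ is simple and maximal in
$T$. Lemma \ref{norm}, Lemma \ref{nosig} and Prop. \ref{count} give the
assumptions of Cor. \ref{critA} with $n=2(q+1)$. Hence
$[F,G]\cong M_{2q+3}$.

Let $q$ be odd. Lemma \ref{minimal}, Prop. \ref{allmin} and Lemma
\ref{inner} give the assumptions of Cor. \ref{critB} with $n=2(q+1)+1$.
Hence again $[F,G]\cong M_{2q+3}$.

The statement about subfactors now follows from Prop. \ref{galois}. \qed

\section{Related issues}\label{related}

\subsection{The new values}

\begin{proposition}\label{new}
Let $q$ be as in Th. \ref{main}. Then $2q+3$ belongs to the list
(\ref{list}) iff $2q+1$ is a prime power. In particular, it lies outside
(\ref{list}) for every $q=4^b$ with $b\ge2$. It also lies outside
(\ref{list}) for every odd $q>5$ in Th. \ref{main} such that $2q+1$ is
not a power of $3$.
\end{proposition}

\begin{proof}
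The number $(u^t+1)/(u+1)$ is odd, so the last series in (\ref{list})
consists of even numbers. If $2q+3=u+1$, then $u=2(q+1)$ is a power of
$2$. This is impossible, since $q+1$ has an odd prime factor. Only
$2q+3=u+2$ remains, which proves the first statement.

In the two special cases $q\equiv1\pmod3$, so $3$ divides $2q+1$. Suppose
$2\cdot4^b+1=3^e$. Reduction modulo $8$ shows that $e$ is even. Then both
$3^{e/2}-1$ and $3^{e/2}+1$ are powers of $2$, which forces $e=2$ and
$b=1$.
\end{proof}

\begin{example}
Below $1000$, the values given by Th. \ref{main} and covered neither by
\cite{Xu} nor by (\ref{list}) are
\[
35,\ 67,\ 77,\ 125,\ 131,\ 149,\ 317,\ 389,\ 515,\ 557,\ 629,\ 797,\
845,\ 917.
\]
For $M_{35}$ one can take $S=Sp_{18}(16)$, $T=SU_{18}(16)$ and
$F=PSU_{153}(16)$.
\end{example}

\subsection{The remaining odd values}

The natural completion of Xu's theorem would be a positive answer to the
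following question, which we have not been able to decide.

\begin{question}
Is $M_n$, for every odd $n$, the intermediate subfactor lattice of an
irreducible subfactor of finite index? Can the depth always be taken
finite?
\end{question}

The arithmetic conditions in Th. \ref{main} are needed for our method.
Every subgroup of $C_F(S)$ is a signalizer. So Cor. \ref{critA} requires
this centralizer to be trivial, and Cor. \ref{critB} requires it to be
trivial or of prime order. In particular, the construction of section
\ref{odd} gives a lattice of height greater than two when $(q+1)/2$ is
composite. To our knowledge the smallest open cases are now
$n=23,37,41,47$.

\end{document}
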